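\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Large-scale Join-Idle-Queue systems with heterogeneous servers,\\ compatibility constraints and general service times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ parallel servers, each with its own queue and its own service time distribution. Customers of several classes arrive as Poisson flows, and each class may use only a given subset of the servers. The Join-Idle-Queue algorithm sends a customer to an idle compatible server if there is one, and to a random compatible server otherwise. Suppose the traffic can be split so that every server has load at most $1-\epsilon$ and no class sends more than a fraction $1/d$ of its flow to one server. We prove that, if the longest idle server is used, then the rate per server at which customers are queued or blocked vanishes as $d\to\infty$. The convergence is uniform over system sizes, compatibility graphs, buffer sizes, and service time distributions from a uniformly integrable family with means bounded below. For one class and several server pools, with the idle server chosen at random, we prove that at every subcritical load large systems are stable and their stationary distributions concentrate at the equilibrium point. This removes the decreasing hazard rate assumption from Stolyar's theorem on heterogeneous systems. The proofs rest on an approximate reversibility property.
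\end{abstract}

\section{Introduction}
\label{sec-intro}

We study a system of $n$ parallel servers in which every customer must be sent to a server at the moment it arrives. The Join-Idle-Queue (JIQ) algorithm \cite{BB08,Lu11} uses an idle server whenever it can, and a random server when it cannot. The router needs no knowledge of queue lengths, server speeds or arrival rates. The basic question is whether so little information is enough for the following property.

{\em Asymptotic optimality: At any subcritical load, the steady-state probability that a customer waits or is blocked tends to zero as the system grows.}

Stolyar \cite{St15} proved this for systems made of several pools of different servers, assuming that service times have decreasing hazard rate (DHR). That assumption makes the process monotone. Foss and Stolyar \cite{FS17} allowed any service time distribution with finite mean, but needed identical servers and load below $1/2$; they conjectured that the bound $1/2$ can be replaced by $1$. Liu, Gong and Ying \cite{LGY22} proved vanishing waiting, even at loads approaching $1$, for identical servers with Coxian service times and finite buffers. In all three papers every customer can use every server.

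In this paper we allow general service times, non-identical servers and compatibility constraints at the same time.

{\bf Main results} (Theorems~\ref{th-main} and~\ref{th-pools} in Section~\ref{sec-model}): {\em JIQ with the longest idle server chosen is asymptotically optimal, for general server-dependent service time distributions, on every compatibility graph that admits a subcritical allocation in which each class is spread over many servers. In the heterogeneous model of \cite{St15}, where the idle server is chosen at random, stability and convergence to the equilibrium point hold for all service time distributions with finite means and all subcritical loads.}

The conjecture of \cite{FS17} corresponds to one class and one pool, where the choice among idle servers is immaterial. In general this choice matters: giving priority to idle servers does not by itself ensure optimality (see Section~\ref{subsec-idea}).

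Earlier work on compatibility constraints mostly concerns exponential service times. Mukherjee, Borst and van Leeuwaarden \cite{MBL18} treat shortest-queue routing on well-connected graphs. Weng, Zhou and Srikant \cite{WZS20} treat heterogeneous servers with finite buffers. They show that joining the fastest idle server asymptotically minimizes the mean response time, which is a stronger conclusion than ours, provided that large sets of servers are adjacent to almost all of the traffic. Rutten and Mukherjee \cite{RM23} analyze power-of-$d$ routing with identical servers on spatial graphs. Our condition involves no connectivity, expansion or regularity of the graph.

When there is no waiting room, our system is the loss model of Adan and Weiss \cite{AW12}, whose stationary distribution has an insensitive product form; see also \cite{HR15}. Queues destroy this structure. Our key step is to show that the time-reversal symmetry behind it survives approximately. The way we label idle periods in reversed time is a version of the exchange transformation of Adan, Bu\v{s}i\'c, Mairesse and Weiss \cite{ABMW18}. Writing an increment as the difference of a forward and a backward martingale goes back to Lyons and Zheng \cite{LZ88}. Relative entropy has been used as a Lyapunov function for fluid models in \cite{Br96,AKKR21}; we apply it to whole trajectories of the finite system.

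{\bf Paper organization.} Section~\ref{sec-model} states the model and the results, and Section~\ref{subsec-idea} describes the approach. Section~\ref{sec-aux} contains two auxiliary facts, which are used in Section~\ref{sec-rev} to prove approximate reversibility. The two theorems are proved in Sections~\ref{sec-proof1} and~\ref{sec-proof2}. Section~\ref{sec-general} discusses generalizations.

{\bf Basic notation.} We write $\one\{\cdot\}$ for an indicator, $u^+=\max(u,0)$ and $F^c=1-F$. The symbol $|\cdot|$ denotes the cardinality of a finite set or the Lebesgue measure of a set of times. Processes are right-continuous. For a process $Y\ge0$,
$$
\av{Y}\doteq\limsup_{T\to\infty}\frac1T\int_0^T \E Y(t)\,dt .
$$
Terms $O(1)$, $O(\log T)$ and $o(T)$ refer to $T\to\infty$ with the system and its initial state fixed. Convergence in distribution is denoted by $\Rightarrow$.

\section{Model and main results}
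\label{sec-model}

There are $n$ servers, indexed by $i$, and finitely many customer classes, indexed by $c$. Class $c$ customers arrive as a Poisson process of rate $\Lambda_c>0$ and may use the servers in a set $N_c$. Let $\Lambda=\sum_c\Lambda_c$. Server $i$ works in first-come-first-served order and has $b_i\in\{0,1,\ldots,\infty\}$ waiting places. A customer sent to a busy server with no free waiting place is lost. Service times at server $i$ are i.i.d.\ copies of a positive random variable $S_i$ with distribution $F_i$ and mean $1/\mu_i$. All arrival processes and service times are independent.

We draw each service time when that service begins. The {\em age} of an idle server is the time since it became idle. The system state consists of the queue lengths, the residual times of the services in progress, and the ages.

\begin{definition}[JIQ]
A class $c$ customer that finds idle servers in $N_c$ is sent to one of them. Under {\em JIQ-L} this is the one with the largest age, ties being broken by index. Under {\em JIQ-R} it is chosen uniformly at random. A customer that finds no idle server in $N_c$ is called an {\em overflow}, and is sent to a uniformly chosen server of $N_c$.
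\end{definition}

Let $o_c(t)$ be the indicator that $N_c$ contains an idle server at time $t$. For a given initial state, the long-run overflow rate per server is
$$
p\doteq\frac1n\av{\sum_c\Lambda_c(1-o_c)} .
$$
The overflows are exactly the customers that wait or are lost. If $\Lambda=\lambda n$, their long-run fraction is $p/\lambda$.

We use two conditions. In the first, $\psi$ is a fixed finite function with $\psi(u)\to0$ as $u\to\infty$:
\begin{equation}\label{eq-ui}
\mu_i\le1,\qquad \E(S_i-u)^+\le\psi(u),\qquad\text{for all $i$ and all $u\ge0$.}
\end{equation}
Any finite collection of distributions with finite means satisfies \eqref{eq-ui} after a change of the time unit. Note that $1/\mu_i\le\psi(0)$. The second condition has parameters $\epsilon\in(0,1)$ and $d\ge1$. It requires numbers $y_{ci}\ge0$, equal to zero for $i\notin N_c$, such that
\begin{equation}\label{eq-load}
\sum_i y_{ci}=1,\qquad \sum_c\Lambda_c y_{ci}\le(1-\epsilon)\mu_i,\qquad y_{ci}\le 1/d,\qquad\text{for all $c,i$.}
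\end{equation}
The algorithm does not know these numbers. Conditions \eqref{eq-ui} and \eqref{eq-load} imply $\Lambda\le n$, $\Lambda_c\le|N_c|$ and $|N_c|\ge d$. We call a system {\em single-class} if it has one class, compatible with all servers.

\begin{thm}
\label{th-main}
Fix $\epsilon$ and $\psi$. Let $\bar p(d)$ be the supremum of $p$ under JIQ-L, over all systems satisfying \eqref{eq-ui} and \eqref{eq-load} and all initial states. Then $\bar p(d)\to0$ as $d\to\infty$. The same is true for single-class systems under JIQ-R.
\end{thm}

By Fatou's lemma, $\bar p(d)$ also bounds the overflow rate per server in any stationary regime. The first two relations in \eqref{eq-load} just say that the load is subcritical. Some requirement like the third is needed, since a union of disjoint copies of one small system has a fixed $p>0$. Theorem~\ref{th-main} covers the following cases, among others.

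\begin{itemize}
\item[(a)] {\em Large classes.} If all $\Lambda_c\ge d$, the third relation follows from the second. So for a fixed number of classes and pools, with rates and pool sizes proportional to $n$, JIQ-L is asymptotically optimal in the entire interior of the capacity region.
\item[(b)] {\em Local flexibility.} It is enough that all $|N_c|\ge d$ and that uniform splitting is subcritical. An example is a ring of unit-rate servers in which every arc of $d$ servers is a class of rate $1-\epsilon$. Here $d$ may grow arbitrarily slowly with $n$.
\item[(c)] {\em Sampling.} Let $\Lambda\le(1-2\epsilon)\sum_i\mu_i$, and let each customer inspect only $d$ random servers. The classes are then the sets of $d$ servers. Take $y_{ci}$ proportional to $\mu_i$ on $N_c$. By the law of large numbers, \eqref{eq-load} holds for all large $d$, uniformly in $n\ge d$.
\end{itemize}

Our second result concerns the model of \cite{St15}. The system is single-class with $\Lambda=\lambda n$. There are $J$ pools. Pool $j$ has $\beta_jn$ servers, each with $b_j$ waiting places and service time distribution $F_j$ of finite mean $1/\mu_j$. Assume $\lambda<\sum_j\beta_j\mu_j$. Let $W_i(t)$ be the unfinished work at server $i$, and put
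$$
x^n_{j,w}(t)\doteq\frac1n\sum_{i\text{ in pool }j}\one\{W_i(t)>w\},\qquad w\ge0 .
$$
The {\em equilibrium point} $x^*$ is given by
\begin{equation}\label{eq-equil}
x^*_{j,w}=\frac{\beta_j\mu_j\nu^*}{\mu_j+\nu^*}\int_w^\infty F_j^c(u)\,du,
\qquad\text{where $\nu^*>0$ is the unique root of}\quad
\sum_j\frac{\beta_j\mu_j\nu}{\mu_j+\nu}=\lambda .
\end{equation}
Under JIQ-R the ages play no role, and we drop them from the state.

\begin{thm}
\label{th-pools}
Under JIQ-R, the process is positive Harris recurrent for all sufficiently large $n$. The stationary version $x^n(\infty)$ of $x^n(t)$ satisfies
$$
\max_j\sup_w|x^n_{j,w}(\infty)-x^*_{j,w}|\Rightarrow0,\qquad n\to\infty,
$$
and the steady-state probability of waiting or blocking tends to zero.
\end{thm}

The stationary distribution is invariant under permutations of the servers within each pool, and the limit $x^*$ is non-random. This gives the following consequence.

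\begin{cor}
In the setting of Theorem~\ref{th-pools}, the stationary workloads of any fixed number of servers are asymptotically independent. For a server in pool $j$, $\pr\{W_i>w\}\to x^*_{j,w}/\beta_j$.
\end{cor}

\subsection{Discussion of the approach}
\label{subsec-idea}

Two examples show what is new in the general model. First, take two pools of $n/2$ unit-rate servers. Class 1 has rate $0.2n$ and may use only pool 1. Class 2 has rate $0.6n$ and may use both pools. The load is subcritical. But if class 2 prefers idle servers of pool 1, then that pool can have an idle server at most $5/8$ of the time. Thus some rules for choosing among idle servers fail.

Second, the proof in \cite{FS17} compares a set of idle servers with an infinite-server system, which on the fluid scale never overshoots its equilibrium. This fails for unequal servers. Take one class of rate $0.7n$ and two pools of $n/2$ servers, with constant service times $1$ and $2$. The capacity is $0.75n$. Start JIQ-L from the empty state, with the slow servers having the larger ages. On the fluid scale, all servers are then busy during the interval $(10/7,12/7)$.

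So congestion can occur, and we must show that it cannot keep recurring. Informally, the argument is as follows. Label each idle period by the class of the customer that ends it. Idle periods labeled $c$ {\em end} at rate $\Lambda_co_c(t)$. We prove that, looking backward in time, they also {\em begin} at approximately this rate. The two rates cancel, so suitable averages of the ages change slowly. A congested part of the system therefore stays congested for a long time. During that time its servers work at full capacity, and only for classes that are themselves congested. This contradicts \eqref{eq-load}.

To prove the backward statement, we generate trajectories in reversed time and compare likelihoods. The difficulty is that the length of a busy period depends on overflows that have not yet been seen. We therefore guess the overflow intensities in advance, and Lemma~\ref{lem-net} shows that few guesses are needed. Given the overflows, a busy period from $s$ to $\tau$ can be generated backward at the price of a likelihood factor $h(s)/h(\tau)$. The function $h$, constructed in Lemma~\ref{lem-h}, cannot decrease while no overflow arrives. {\em An idle server receives no overflows}, so the product of these factors is at least $1$.

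\section{Two auxiliary facts}
\label{sec-aux}

Consider one server with $b$ waiting places and service time distribution $F$. Fix a finite set $\Pi\subset\R$, thought of as the times at which overflows are sent to it. Given $t\in\R$ and $u_1,u_2,\ldots>0$, put $t_l=t-u_1-\cdots-u_l$, so that $t_0=t$.

Suppose the server starts a service at $t_k$ with nobody waiting, is sent customers at the points of $\Pi\cap[t_k,t_0)$, and completes services at $t_{k-1},\ldots,t_0$. At a tie, the completion comes first. Let $\cE_k(t;u_1,\ldots,u_k)$ be the condition that it finds somebody waiting at each of $t_{k-1},\ldots,t_1$ and nobody waiting at $t_0$. In other words, $[t_k,t_0)$ is a busy period.

\begin{lem}
\label{lem-h}
There is a function $h:\R\to[0,1]$, jointly measurable in $t$ and $\Pi$, such that:
\begin{itemize}
\item[(a)] $h(t)=1$ if $\Pi\cap(-\infty,t)=\emptyset$;
\item[(b)] $h(\tau)\le h(t)$ if $\tau<t$ and $\Pi\cap[\tau,t)=\emptyset$;
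\item[(c)] $\displaystyle h(t)=\sum_{k\ge1}\int\one\{\cE_k(t;u_1,\ldots,u_k)\}\,h(t_k)\,F(du_1)\cdots F(du_k)$ for every $t$.
\end{itemize}
\end{lem}

{\em Proof.} Let $u_1,u_2,\ldots$ be i.i.d.\ with distribution $F$, so that the epochs $t_l$ tend to $-\infty$. Consider a counter that equals $0$ before the first point of $\Pi$. Each point of $\Pi$ applies to it the map $A(q)=\min(q+1,b)$, and each epoch applies the map $C(q)=(q-1)^+$. Call an epoch {\em free} if the counter is $0$ just before it. Define
$$
h(t)=\pr\{t_0\text{ is free}\}.
$$
Property (a) is immediate.

For (c), decompose according to the smallest $k\ge1$ for which $t_k$ is free. The event that this index equals $k$ and $t_0$ is free is the intersection of $\cE_k$ with $\{t_k\text{ is free}\}$. Given $u_1,\ldots,u_k$, the latter event has probability $h(t_k)$.

For (b), use the same $u_l$ for $\tau$ and for $t$. The same points of $\Pi$ precede $t_0$ in both cases, and passing from $\tau$ to $t$ moves all epochs to the right. The sequence of maps applied before $t_0$ therefore changes by finitely many replacements of ``$C$, then $A$'' by ``$A$, then $C$''. Both maps are non-decreasing, and $C(A(q))\le A(C(q))$ for $0\le q\le b$. Hence the value of the counter just before $t_0$ does not increase. $\Box$

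\medskip

The intensity with which overflows are sent to server $i$ is
$$
r_i(t)\doteq\sum_{c:\,i\in N_c}\frac{\Lambda_c}{|N_c|}(1-o_c(t))\ \le\ \kappa_i\doteq\sum_{c:\,i\in N_c}\frac{\Lambda_c}{|N_c|},\qquad\text{and}\quad\sum_i\kappa_i=\Lambda .
$$
Any time average of the vector $(r_i(t))$ belongs to the set
$$
V\doteq\Big\{v\in\R^n:\ v_i=\sum_{c:\,i\in N_c}\Lambda_cu_c/|N_c|\ \text{ for some numbers }u_c\in[0,1]\Big\}.
$$

\begin{lem}
\label{lem-net}
There is a universal function $\gamma(d)>0$, tending to $0$ as $d\to\infty$, with the following property. If $\Lambda\le n$ and all $|N_c|\ge d$, then there is a finite set $\cR\subset(0,\infty)^n$ with $\log|\cR|\le\gamma(d)n$, such that every $v\in V$ has some $\hat v\in\cR$ satisfying
$$
\hat v_i\ge v_i\ \text{ for all $i$},\qquad \sum_i(\hat v_i-v_i)\le\gamma(d)n .
$$
\end{lem}

{\em Proof.} Let $\xi$ be a standard Gaussian vector in $\R^n$. Sudakov's inequality \cite[Theorem 3.18]{LT91} states that a set $V'\subset\R^n$ with pairwise Euclidean distances at least $\rho$ satisfies $\log|V'|\le C\rho^{-2}(\E\sup_{v\in V'}\xi\cdot v)^2$, where $C$ is an absolute constant. In our case
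$$
\E\sup_{v\in V}\xi\cdot v\le\sum_c\Lambda_c\,\E\Big|\frac1{|N_c|}\sum_{i\in N_c}\xi_i\Big|\le\frac n{\sqrt d}.
$$
Put $\beta=d^{-1/8}$ and let $V'$ be a maximal $\beta^2\sqrt n$-separated subset of $V$. Then $\log|V'|\le Cn/\sqrt d$, and each $v\in V$ has some $v'\in V'$ with $\sum_i|v_i-v'_i|\le\beta^2n$. Set
$$
k_i=\lfloor|v_i-v_i'|/\beta\rfloor,\qquad \hat v_i=v'_i+\beta(1+k_i).
$$
Then $0\le\hat v_i-v_i\le\beta+2|v_i-v_i'|$, so $\sum_i(\hat v_i-v_i)\le3\beta n$. Also $\sum_ik_i\le\beta n$, and there are at most $(e(1+1/\beta))^{\beta n}$ such vectors $(k_i)$. Take $\gamma(d)=3\beta+C/\sqrt d+\beta\log(e(1+1/\beta))$. $\Box$

\section{Approximate reversibility}
\label{sec-rev}

In this section the algorithm is either JIQ-L, or JIQ-R in a single-class system. We assume only that $\mu_i\le1$, $\Lambda\le n$ and $|N_c|\ge d$. Fix an initial state and a time $T$. Switch off the arrivals after $T$, and let the system empty.

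A busy period of a server is {\em initial} if it is in progress at time $0$, and {\em ordinary} otherwise. The {\em label} of an ordinary busy period is the class of the customer that starts it. The end of an ordinary busy period is a {\em $c$-return} if the same server has a next busy period and its label is $c$. Let $O_c$ be the counting measure of $c$-returns, and define
$$
M_c(d\tau)\doteq O_c(d\tau)-\Lambda_co_c(\tau)\,d\tau,\qquad 0<\tau\le T .
$$
Call a process $g(\tau)$ {\em backward predictable} if it is a measurable function of $\tau$, of the busy/idle indicators of the servers on $[\tau,\infty)$, and of the restrictions of the measures $O_c$ to $(\tau,\infty)$.

Consider the idle periods in progress at time $\tau$ at the servers of $N_c$. Let $e_c(\tau)\le\infty$ be the latest of their ending times, with $e_c(\tau)=\tau$ if there are none. This process is backward predictable. Under JIQ-L we have, almost surely, the following {\em exchange property}:
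\begin{equation}\label{eq-exch}
\text{if server $i$ has a $c$-return at $\tau$, then $e_c(\tau)$ is attained by server $i$ and by no other.}
\end{equation}
Indeed, any other server of $N_c$ that is idle at $\tau$ has a larger age than $i$. Its idle period must therefore end before a class $c$ customer can take $i$.

\begin{prop}
\label{prop-rev}
Let $\eta(d)=5\gamma(d)^{1/4}$. Uniformly over backward predictable processes $g_c$ with $|g_c|\le1$,
$$
\E\sum_c\int_0^Tg_c\,dM_c\le\eta(d)\,nT+o(T).
$$
\end{prop}

{\em Proof.} Write $\gamma=\gamma(d)$. The left side is at most $2nT$, so we may assume $\gamma\le1$. Put $\theta=\gamma^{1/4}$. For large $T$, divide $(0,T]$ into {\em bins} of a common length $\delta\in[\sqrt\gamma,2\sqrt\gamma]$. Let $I(t)$ be the number of idle servers. Put $I^\circ=1$ under JIQ-L and $I^\circ=I$ under JIQ-R.

\smallskip
{\em Step 1: a reference measure.} The {\em schedule} $\sigma$ consists of all service intervals of all servers, together with the labels. Its discrete part specifies the labels, the number of busy periods of each server, and the number of services in each busy period. Its remaining coordinates are the starting times of the ordinary busy periods and the lengths of the services that begin after time $0$. Let $\mathsf m$ be the measure given by counting measure on the discrete part, Lebesgue measure for each starting time, and $F_i$ for each service time at server $i$.

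The end of a busy period is its start plus the sum of its service times. By translation invariance, $\mathsf m$ has the same description when the {\em ends} of the ordinary busy periods are used as coordinates in place of the starts. Outside an $\mathsf m$-null set, no endpoint of an ordinary busy period is an endpoint of another busy period.

Call $\sigma$ {\em legal} if the busy periods of each server are disjoint, and the ordinary ones start in $(0,T]$ at servers permitted by the algorithm. Note that $o_c$, $r_i$, $I$ and $O_c$ are functions of $\sigma$.

\smallskip
{\em Step 2: the density of the schedule.} Say that a finite set $\Pi\subset(0,T]$ {\em fits} server $i$ in $\sigma$ if two conditions hold. First, $\Pi$ has no points in the idle periods of $i$. Second, when overflows are sent to $i$ at the points of $\Pi$, the server finds nobody waiting at exactly those service completions that end its busy periods. Let $\Psi_i(r)$ be the probability that a Poisson process with intensity $r(\cdot)$ fits server $i$ in $\sigma$.

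Condition on the sequences of service times, and apply the likelihood formula for point processes to the starts of busy periods and to the overflows. Integrating out the overflow times shows that the schedule has $\mathsf m$-density
\begin{equation}\label{eq-f}
f(\sigma)=\prod_s\frac{\Lambda_{c(s)}}{I^\circ(s-)}\cdot\exp\Big(-\sum_c\int_0^T\Lambda_co_c\,dt\Big)\cdot\prod_i\Psi_i(r_i)
\end{equation}
on legal schedules. Here $s$ runs over the starts of ordinary busy periods and $c(s)$ is the label. The same formula shows that, given $\sigma$, the overflows sent to $i$ form a Poisson process of intensity $r_i$ conditioned to fit.

\smallskip
{\em Step 3: a backward experiment.} We generate a schedule in a second way.
\begin{enumerate}
\item[(i)] For each bin choose a vector from $\cR$, uniformly and independently. Let $\hat r_i(t)$ be the $i$-th component of the vector chosen for the bin containing $t$. Draw independent Poisson processes $\Pi_i$ on $(0,T]$ with intensities $\hat r_i$.
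\item[(ii)] If server $i$ is busy at time $0$, generate its initial busy period forward in time, with overflows at the points of $\Pi_i$. Let $h_i$ be the function of Lemma~\ref{lem-h} for the remaining points of $\Pi_i$. To {\em attach a busy period to $i$ at $\tau$} means to draw $(k,u_1,\ldots,u_k)$ from the distribution
$$
\one\{\cE_k(\tau;u_1,\ldots,u_k)\}\,\frac{h_i(\tau-u_1-\cdots-u_k)}{h_i(\tau)}\,F_i(du_1)\cdots F_i(du_k)
$$
and to give server $i$ the corresponding busy period, which ends at $\tau$. By Lemma~\ref{lem-h}(c), this is a probability distribution when $h_i(\tau)>0$.
\item[(iii)] Independently for each $i$, with probability $1/2$ put $T_i=0$. Otherwise draw $T_i>0$ with density $(1+u)^{-2}$ and attach a busy period to $i$ at $T_i$. It will be the last busy period of $i$.
\item[(iv)] Let $\tau$ run from $T$ down to $0$. For each $c$, a clock rings at rate $\Lambda_co_c(\tau)e^{\theta g_c(\tau)}$; this rate is determined by what has already been generated. When the clock rings, select an idle server of $N_c$. Under JIQ-L it is a server attaining $e_c(\tau)$, and under JIQ-R it is chosen uniformly. Give the label $c$ to the first busy period of this server after $\tau$, and attach a busy period to the server at $\tau$.
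\item[(v)] Label the first ordinary busy period of each server independently, choosing $c$ with probability $\Lambda_c/\Lambda$.
\end{enumerate}
Discard the outcome if we ever have to divide by $h_i(\tau)=0$, if a selected server has no busy period after $\tau$, or if the result is not legal. The experiment then has an $\mathsf m$-density $\tilde f$ with $\int\tilde f\,d\mathsf m\le1$. Here the ends of the busy periods serve as coordinates.

\smallskip
{\em Step 4: a lower bound on $\tilde f$.} Fix a legal $\sigma$ and suppose that $\Pi_i$ fits server $i$. Let $[s_1,\tau_1),\ldots,[s_m,\tau_m)$ be its ordinary busy periods, in increasing order. Each of them satisfies its condition $\cE_k$. Since $\Pi_i$ avoids the idle periods, Lemma~\ref{lem-h}(a),(b) give $h_i(s_1)=1$ and $h_i(s_{l+1})\ge h_i(\tau_l)$.

By Lemma~\ref{lem-h}(c) and Fubini's theorem, outside a null set of pairs $(\sigma,\Pi_i)$ the inequality $h_i(s_l)>0$ implies $h_i(\tau_l)>0$. So, by induction, all these values are positive, and
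\begin{equation}\label{eq-tele}
\prod_{l=1}^m\frac{h_i(s_l)}{h_i(\tau_l)}=\frac1{h_i(\tau_m)}\prod_{l=1}^{m-1}\frac{h_i(s_{l+1})}{h_i(\tau_l)}\ \ge\ 1 .
\end{equation}

From now on let $\hat r$ be the particular choice in (i) obtained by applying Lemma~\ref{lem-net} to the average of $(r_i(t))$ over each bin. Keep only the contribution to $\tilde f(\sigma)$ of this choice and of sets $\Pi_i$ that fit. The clock of class $c$ has to ring exactly at the $c$-returns. At a return $\tau$ the correct server is selected with probability $1/I^\circ(\tau)$; under JIQ-L this follows from \eqref{eq-exch}. Using \eqref{eq-tele}, for $\mathsf m$-almost every legal $\sigma$ we obtain
\begin{align}
\tilde f(\sigma)\ \ge\ &|\cR|^{-T/\delta}\prod_i\frac{\Psi_i(\hat r_i)}{2\max(\Lambda,1)(1+T_i)^2}\cdot\prod_s\Lambda_{c(s)}\notag\\
&\times\prod_c\prod_{\tau\in O_c}\frac{e^{\theta g_c(\tau)}}{I^\circ(\tau)}\cdot\exp\Big(-\sum_c\int_0^T\Lambda_co_ce^{\theta g_c}\,dt\Big).\label{eq-ftilde}
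\end{align}

The process $I$ ends at $n$. Its upcrossings and downcrossings of any level differ in number by at most one, so
$$
\prod_c\prod_{\tau\in O_c}I^\circ(\tau)\le n!\prod_sI^\circ(s-).
$$
Also $e^u-1\le u+u^2$ for $|u|\le1$. Comparing \eqref{eq-f} with \eqref{eq-ftilde} gives
\begin{equation}\label{eq-ratio}
\log\frac f{\tilde f}\le-\theta\sum_c\int_0^Tg_c\,dM_c+\theta^2nT+\frac{\gamma nT}\delta+\sum_i\log\frac{\Psi_i(r_i)}{\Psi_i(\hat r_i)}+B,
\end{equation}
where $B=O(1)+2\sum_i\log(1+T_i)$. In the actual system $\E T_i=O(T)$, and so $\E B=O(\log T)$.

\smallskip
{\em Step 5: the cost of replacing $r_i$ by $\hat r_i$.} A {\em piece} $\Delta$ is a non-empty intersection of a bin with a service interval of server $i$. A set fits if it has no points outside the pieces and its numbers of points $k_\Delta$ in the pieces belong to a certain family of vectors. Summing over this family,
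$$
\Psi_i(r)=e^{-\int_0^Tr}\sum_{(k_\Delta)}\prod_\Delta\frac{(\int_\Delta r)^{k_\Delta}}{k_\Delta!}.
$$
On each bin, $\hat r_i$ is constant and at least the average of $r_i$. Hence $\int_\Delta\hat r_i\ge(|\Delta|/\delta)\int_\Delta r_i$. Let $K_\Delta$ be the actual number of overflows sent to $i$ during $\Delta$. The last statement of Step 2 and Jensen's inequality give
\begin{equation}\label{eq-psi}
\log\frac{\Psi_i(r_i)}{\Psi_i(\hat r_i)}\le\int_0^T(\hat r_i-r_i)\,dt+\E\Big[\sum_\Delta K_\Delta\log\frac\delta{|\Delta|}\ \Big|\ \sigma\Big].
\end{equation}
By Lemma~\ref{lem-net}, the first terms on the right sum over $i$ to at most $\gamma nT$.

For the second term, note that all pieces of a service interval are known when the service begins, and that overflows to $i$ have intensity at most $\kappa_i$. Its expectation is therefore at most $\kappa_i\E\sum_\Delta|\Delta|\log(\delta/|\Delta|)$. Each service interval has at most two pieces shorter than $\delta$, and each of these contributes at most $\delta/e$. By the elementary renewal theorem, the expected number of service intervals of $i$ that meet $(0,T]$ is at most $T+o(T)$. So the expectations of the second terms sum over $i$ to at most $\delta nT+o(T)$.

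Finally, $\E\log(f/\tilde f)\ge0$ by Jensen's inequality. Taking expectations in \eqref{eq-ratio} and using \eqref{eq-psi},
$$
\theta\,\E\sum_c\int_0^Tg_c\,dM_c\le(\theta^2+\gamma/\delta+\gamma+\delta)\,nT+o(T)\le5\sqrt\gamma\,nT+o(T).
$$
Divide by $\theta$. $\Box$

\medskip

We will use Proposition~\ref{prop-rev} in the following form.

\begin{cor}
\label{cor-many}
Let $\cA$ be a finite set. Let $v_{c\alpha}(\tau)\in[0,1/d]$, $\alpha\in\cA$, be backward predictable, with $\sum_\alpha v_{c\alpha}\le1$ for each $c$. Then, uniformly over such families,
$$
\E\sum_{\alpha\in\cA}\Big|\sum_c\int_0^Tv_{c\alpha}\,dM_c\Big|\le\frac{|\cA|+nT}{\sqrt d}+\eta(d)\,nT+o(T).
$$
\end{cor}

{\em Proof.} Let $Z_\alpha(\tau)=\sum_c\int_{(\tau,T]}v_{c\alpha}\,dM_c$ and $G(u)=\sqrt{u^2+1/d}$. Then $G(u)\ge|u|$, $|G'|\le1$ and $G''\le\sqrt d$. The processes $g_c=\sum_\alpha v_{c\alpha}G'(Z_\alpha)$ are backward predictable and bounded by $1$ in absolute value. Follow $G(Z_\alpha(\tau))$ from $\tau=T$ down to $\tau=0$, using Taylor's formula at the jumps. This gives
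$$
\sum_\alpha G(Z_\alpha(0))\le\frac{|\cA|}{\sqrt d}+\sum_c\int_0^Tg_c\,dM_c+\frac{\sqrt d}2\sum_c\int_0^T\sum_\alpha v_{c\alpha}^2\,dO_c .
$$
We have $\sum_\alpha v_{c\alpha}^2\le1/d$, and the expected number of returns is at most $\Lambda T\le nT$. Now apply Proposition~\ref{prop-rev}. $\Box$

\section{Proof of Theorem~\ref{th-main}}
\label{sec-proof1}

Assume \eqref{eq-ui} and \eqref{eq-load}. In this section $\zeta\in(0,1]$, $t_k=k\zeta$, and $T=K\zeta$ with $K$ an integer. The intervals $(t_k,t_{k+1}]$ are called {\em cells}. Switching off the arrivals after $T$ does not affect the process on $[0,T]$.

\subsection{Longest idle server}

Let $w_c(t)$ be the largest age of an idle server in $N_c$, with $w_c(t)=0$ if there is none. This process grows at rate $o_c(t)$ and has only downward jumps. Let $\varphi$ equal $1$ on $[0,2\zeta]$, equal $0$ on $[3\zeta,\infty)$, and be linear in between. Define
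$$
a_i(k)\doteq\sum_c\Lambda_cy_{ci}\,\varphi(w_c(t_k))\ \le\ (1-\epsilon)\mu_i .
$$
This is the load that the allocation $(y_{ci})$ would put on server $i$ from the classes that are currently congested. We first show that it changes slowly.

\begin{lem}
\label{lem-slow}
Under JIQ-L,
$$
\limsup_{K\to\infty}\frac1{nK}\sum_{k<K}\sum_i\E|a_i(k+1)-a_i(k)|\le\eta_1\doteq\eta(d)+\frac3{\zeta\sqrt d}.
$$
\end{lem}

{\em Proof.} For $3\le k<K$ define
$$
\chi_{ck}(\tau)=\one\{t_k<e_c(\tau)\le t_{k+1},\ \ 2\zeta<e_c(\tau)-\tau\le3\zeta\},
$$
$$
U_{ck}=\Lambda_c\int_{t_k}^{t_{k+1}}\one\{2\zeta<w_c(t)\le3\zeta\}\,dt,\qquad D_{ck}=\Lambda_c\int_0^T\chi_{ck}(\tau)\,d\tau .
$$
Between jumps, $\zeta\varphi(w_c)$ decreases at rate $\one\{2\zeta<w_c\le3\zeta\}$. For $0<\tau<t$, we have $e_c(\tau)=t$ exactly when $w_c(t)<t-\tau\le w_c(t-)$. So the jump of $\zeta\varphi(w_c)$ at a time $t>3\zeta$ is the measure of the set of $\tau$ with $e_c(\tau)=t$ and $2\zeta<t-\tau\le3\zeta$. Consequently,
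\begin{equation}\label{eq-fb}
\zeta\,[a_i(k+1)-a_i(k)]=\sum_cy_{ci}(D_{ck}-U_{ck}).
\end{equation}

Let $X_{ck}$ be the number of class $c$ customers that arrive in $(t_k,t_{k+1}]$ and take an idle server with age in $(2\zeta,3\zeta]$. We compare it with both $U_{ck}$ and $D_{ck}$.

In forward time, the differences $X_{ck}-U_{ck}$ for different $c$ are increments of orthogonal compensated counting processes. Therefore
\begin{equation}\label{eq-fwd}
\E\Big|\sum_cy_{ci}(X_{ck}-U_{ck})\Big|\le\Big(\zeta\sum_c\Lambda_cy_{ci}^2\Big)^{1/2}\le\frac1{\sqrt d}.
\end{equation}

In backward time, \eqref{eq-exch} shows that $\int\chi_{ck}\,dO_c$ counts the same idle periods as $X_{ck}$. The only exceptions are idle periods preceding a first ordinary busy period, and there are at most $n$ of these in total. Also, $\chi_{ck}=1$ implies $o_c=1$. Hence
$$
\sum_{c,k}\Big|X_{ck}-D_{ck}-\int_0^T\chi_{ck}\,dM_c\Big|\le n .
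$$
Apply Corollary~\ref{cor-many} with $\alpha=(i,k)$ and $v_{c\alpha}=y_{ci}\chi_{ck}$. Since $|\cA|\le nK$ and $T\le K$,
\begin{equation}\label{eq-bwd}
\sum_{i,k}\E\Big|\sum_cy_{ci}(X_{ck}-D_{ck})\Big|\le\frac{2nK}{\sqrt d}+\eta(d)\,nK\zeta+o(T).
\end{equation}
Combining \eqref{eq-fb}, \eqref{eq-fwd} and \eqref{eq-bwd} proves the lemma. $\Box$

\medskip

For $u\ge0$, let
$$
\pi(u)\doteq\frac1n\av{\sum_c\Lambda_c\one\{w_c\le u\}} .
$$
Then $p\le\pi(u)\le1$.

\begin{lem}
\label{lem-contract}
Under JIQ-L, for every integer $L\ge5$,
$$
\pi(\zeta)\le(1-\epsilon)(1+4\zeta)\,\pi(4\zeta)+\psi((L-5)\zeta)+L\eta_1 .
$$
\end{lem}

{\em Proof.} If $w_c(t)\le\zeta$ for some $t\in(t_{k-1},t_k]$, then $\varphi(w_c(t_k))=1$. So
\begin{equation}\label{eq-c1}
\int_0^T\sum_c\Lambda_c\one\{w_c(t)\le\zeta\}\,dt\le\zeta\sum_{k=1}^K\sum_ia_i(k).
\end{equation}

Call the index $k$ {\em marked} for server $i$ if at time $t_k$ this server is idle with age at least $3\zeta$. In that case $w_c(t_k)\ge3\zeta$ for every class compatible with $i$, so $a_i(k)=0$. Let $H_i$ be the union of those cells $(t_{k-1},t_k]$, $L\le k\le K$, for which none of $k-L,\ldots,k$ is marked. If one of these indices is marked, then $a_i(k)\le\sum_{l=k-L}^{k-1}|a_i(l+1)-a_i(l)|$. Therefore
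\begin{equation}\label{eq-c2}
\zeta\sum_{k=1}^K\sum_ia_i(k)\le(1-\epsilon)\sum_i\mu_i|H_i|+\zeta L\sum_{k<K}\sum_i|a_i(k+1)-a_i(k)|+O(1).
\end{equation}

It remains to bound $|H_i|$. Cut the time axis of server $i$ into {\em rounds}, each lasting from one service start to the next. If the server is idle at a time in $H_i$, its age is at most $4\zeta$, since otherwise the preceding grid index would be marked. So a round that begins at $s$ with service time $S$ meets $H_i$ only within $[s,s+S+4\zeta]$.

Suppose that the customer served in this round took the server when its age exceeded $4\zeta$. Then the last grid index before $s$ is marked, and $H_i$ is disjoint from $[s,s+(L-1)\zeta]$. Such a round contributes at most $(S-(L-5)\zeta)^+$ to $|H_i|$.

Every other customer was either present at time $0$ or found $w_c\le4\zeta$ on arrival; the latter case includes all overflows. Its round contributes at most $S+4\zeta$.

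In each case $S$ is drawn at time $s$, independently of the past. Since $\mu_i\E S_i=1$ and $\mu_i\le1$, we obtain
\begin{equation}\label{eq-c3}
\E\sum_i\mu_i|H_i|\le(1+4\zeta)\,\E\int_0^T\sum_c\Lambda_c\one\{w_c\le4\zeta\}\,dt+\Lambda T\,\psi((L-5)\zeta)+O(1).
\end{equation}
Combine \eqref{eq-c1}--\eqref{eq-c3}, divide by $nT$, and use Lemma~\ref{lem-slow}. $\Box$

\medskip

Take the supremum of $\pi(u)$ over all systems satisfying \eqref{eq-ui}, \eqref{eq-load} and all initial states. It is non-increasing in $d$; let $\bar\pi(u)$ be its limit as $d\to\infty$. In Lemma~\ref{lem-contract}, let first $d\to\infty$ and then $L\to\infty$. We get
$$
\bar\pi(\zeta)\le(1-\epsilon/2)\,\bar\pi(4\zeta),\qquad 0<\zeta\le\epsilon/8 .
$$
Iterating, $\lim_d\bar p(d)\le\bar\pi(4^{-m}\epsilon/2)\le(1-\epsilon/2)^m$ for every $m$. This proves Theorem~\ref{th-main} for JIQ-L.

\subsection{Random idle server}

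Now consider a single-class system under JIQ-R. Here \eqref{eq-load} implies $n\ge d$ and $\Lambda\le(1-\epsilon)\sum_i\mu_i$. Let $z(t)=I(t)/n$, and let $\omega_L(t)$ be the oscillation (supremum minus infimum) of $z$ over $[(t-L)^+,t]$.

\begin{lem}
\label{lem-slowR}
For every fixed $L$, $\av{\omega_L}\to0$ as $n\to\infty$, uniformly over systems and initial states.
\end{lem}

{\em Proof.} The increment of $I$ over a cell is the number of ends of busy periods minus the number of starts. All but at most $2n$ ends are returns. Subtract $\Lambda\int\one\{I>0\}\,dt$ from both counts. For the starts, this gives a martingale increment with second moment at most $n$. For the returns, apply Corollary~\ref{cor-many} with $d=n$, $\alpha=(i,k)$ and $v_\alpha(\tau)=\one\{t_k<\tau\le t_{k+1}\}/n$. The result is
$$
\limsup_{K\to\infty}\frac1K\sum_{k<K}\E|z(t_{k+1})-z(t_k)|\le\frac3{\sqrt n}+\eta(n).
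$$
Let $A_k$ be the number of arrivals in $(t_k,t_{k+1}]$. Within this cell,
$$
z(t_k)-A_k/n\le z(t)\le z(t_{k+1})+A_k/n,
$$
and $\E(A_k/n-\zeta)^+\le1/\sqrt n$. An interval of length $L$ meets at most $L/\zeta+2$ cells. Hence
$$
\av{\omega_L}\le2\zeta+(L/\zeta+2)\big(5/\sqrt n+\eta(n)\big).
$$
Let $n\to\infty$ and then $\zeta\to0$. $\Box$

\medskip

Put $\pi_R(u)=\av{\one\{z\le u\}}$, and let $0<u\le\epsilon/(2\psi(0))$. Consider a time $t$ with $z(t)\le u$ and $\omega_L(t)\le u$. Since $\sum_i\mu_i\ge n/\psi(0)$,
$$
\sum_{i\text{ busy at }t}\mu_i\ \ge\ \sum_i\mu_i-un\ \ge\ (1-\epsilon/2)\sum_i\mu_i\ \ge\ \frac\Lambda{1-\epsilon/2}.
$$
Take a customer in service at such a time, other than one present initially. Either it found $z\le2u$ on arrival, or it entered service on arrival at least $L$ time units ago.

Integrate the last display over all such $t\le T$. A customer of the first kind contributes at most $\mu_iS$, which has mean $1$. A customer of the second kind contributes at most $\mu_i(S-L)^+$, which has mean at most $\psi(L)$. Using Markov's inequality for $\omega_L$, we obtain
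$$
\pi_R(u)\le(1-\epsilon/2)\,\pi_R(2u)+\psi(L)+\av{\omega_L}/u .
$$
Define $\bar\pi_R$ in the same way as $\bar\pi$. By Lemma~\ref{lem-slowR}, $\bar\pi_R(u)\le(1-\epsilon/2)\bar\pi_R(2u)$. Therefore
\begin{equation}\label{eq-z}
\lim_{u\downarrow0}\bar\pi_R(u)=0 .
\end{equation}
Since $p\le\pi_R(u)$ for every $u$, the proof of Theorem~\ref{th-main} is complete. $\Box$

\section{Proof of Theorem~\ref{th-pools}}
\label{sec-proof2}

Stability is not automatic, because uniformly routed overflows could overload a slow server. We deduce it from Theorem~\ref{th-main}, whose proof did not assume it.

\begin{lem}
\label{lem-stable}
Consider a system satisfying \eqref{eq-ui} and \eqref{eq-load}, under either algorithm. Suppose that $\psi(0)\av{\sum_c(1-o_c)}\le1/4$ for every initial state. Then there is $\rho>0$ such that, for every initial state,
$$
\liminf_{T\to\infty}\frac1T\int_0^T\pr\{\text{the system is empty at time }t\}\,dt\ge\rho .
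$$
\end{lem}

{\em Proof.} In this proof we draw a service time for each customer, lost or not, when it is routed. Let $Y_k=\max_iW_i(kL)$. Among the customers arriving in $(kL,(k+1)L]$, let $B_k$ be the largest service time, and let $A_{ik}$ be the total service time of the overflows sent to $i$. Within a busy period, every customer but the first is an overflow. So
\begin{equation}\label{eq-drift}
Y_{k+1}\le(Y_k-L)^++\max_iA_{ik}+B_k .
\end{equation}

Since $\Lambda_c\le|N_c|$, we have $r_i\le\sum_c(1-o_c)$. Thus $A_{ik}$ is at most $\psi(0)\int_{kL}^{(k+1)L}\sum_c(1-o_c)\,dt$ plus a martingale increment. Splitting the service times at a level $u$, the expected absolute value of this increment is at most
$$
u\sqrt{\Lambda L}+2\Lambda L\,\E[S_i\one\{S_i>u\}].
$$
Also $\E B_k\le u+\Lambda L\psi(u)$. The system is fixed, so we can choose $u$ and then $L$ to make the sum of these $n+1$ bounds at most $L/4$.

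The upper long-run average of $\E(\max_iA_{ik}+B_k)$ is then at most $L/2$. Summing \eqref{eq-drift} over $k$ shows that the upper long-run average of $\pr\{Y_k\ge L\}$ is at most $1/2$. If $Y_k<L$ and nobody arrives in $(kL,(k+2)L]$, the system is empty throughout the second half of this interval. Take $\rho=e^{-2\Lambda L}/2$. $\Box$

\medskip

{\em Proof of Theorem~\ref{th-pools}.} Choose the time unit so that all $\mu_j\le1$. Then \eqref{eq-ui} holds. Condition \eqref{eq-load} holds with a fixed $\epsilon$, with the allocation proportional to the service rates, and with $d=n/\psi(0)$. By Theorem~\ref{th-main}, $p=\lambda\av{\one\{I=0\}}\to0$ uniformly in the initial state. So Lemma~\ref{lem-stable} applies for all large $n$.

It follows that the empty state is reached from every state with probability at least $\rho$, and hence with probability $1$. The process regenerates there. The mean cycle length is finite, since the fraction of time spent in the empty state is positive. This proves positive Harris recurrence. Long-run averages are now stationary expectations, and the overflow probability $p/\lambda$ vanishes. From here on the process is stationary.

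\smallskip
{\em The workloads are tight.} A server with a waiting customer is serving either an overflow, or a customer during whose service an overflow joined. This involves at most two services per overflow. Splitting service times at a level $u$, the expected fraction of servers with a waiting customer is at most $2up+\psi(u)$. Hence this fraction vanishes as $n\to\infty$. The expected fraction of servers whose residual service time exceeds $u$ is at most $\psi(u)$.

\smallskip
{\em Comparison with independent servers.} Consider an isolated pool $j$ server that receives a customer at rate $\nu>0$ when idle, and none when busy. Let $P_{j,w}(\nu,v,t)$ be the probability that its workload at time $t$ exceeds $w$, given initial workload $v$. This process is regenerative, and its cycle length has a density and a finite mean. Also $P_{j,w}(\nu,v,t)=P_{j,w}(\nu,0,t-v)$ for $t\ge v$. So, uniformly over bounded sets of $v$,
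\begin{equation}\label{eq-renewal}
P_{j,w}(\nu,v,t)\to q_{j,w}(\nu)\doteq\frac{\mu_j\nu}{\mu_j+\nu}\int_w^\infty F_j^c(s)\,ds,\qquad t\to\infty .
\end{equation}
The natural coupling shows that $P_{j,w}(\nu,v,t)$ is Lipschitz in $\nu$ with constant $t$. The function $z\mapsto q_{j,w}(\lambda/z)$ extends to a Lipschitz function on $[0,1]$.

Pass to any subsequence along which $z(0)\Rightarrow Z$. By \eqref{eq-z}, $Z>0$ almost surely. Fix $L$. Given the state at time $0$, run $n$ independent isolated servers with $\nu=\lambda/z(0)$, started from the actual workloads. While $z(t)>0$, each idle server of the actual system receives customers at rate $\lambda/z(t)$, and busy servers receive none. Couple the two systems by thinning common Poisson processes, one per server, and by using common service times. For $0<\kappa<z_0/2$, the expected fraction of servers whose two paths differ on $[0,L]$ is at most
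$$
\pr\{z(0)<z_0\}+\pr\{\omega_L(L)>\kappa\}+2\lambda\kappa L/z_0^2 .
$$
Let $n\to\infty$, then $\kappa\to0$, then $z_0\to0$. By Lemma~\ref{lem-slowR} and \eqref{eq-z}, this expected fraction tends to zero.

Empirical fractions of the isolated servers have conditional variance at most $1/n$. Together with the bound on the workloads, this gives, for every $u$,
$$
\limsup_n\E\big|x^n_{j,w}(L)-\beta_jq_{j,w}(\lambda/z(0))\big|\le\psi(u)+\E\sup_{v\le u}\big|P_{j,w}(\lambda/Z,v,L)-q_{j,w}(\lambda/Z)\big| .
$$
By Lemma~\ref{lem-slowR} we may replace $z(0)$ by $z(L)$ on the left. By stationarity, the left side then does not depend on $L$. Let $L\to\infty$, using \eqref{eq-renewal}, and then let $u\to\infty$. We conclude that
\begin{equation}\label{eq-final}
x^n_{j,w}(0)-\beta_jq_{j,w}(\lambda/z(0))\Rightarrow0 .
\end{equation}

\smallskip
{\em Identification of the limit.} Put $w=0$ in \eqref{eq-final} and sum over $j$. With $\nu=\lambda/Z$, we get $1-Z=\sum_j\beta_j\nu/(\mu_j+\nu)$ almost surely. Equivalently,
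$$
\lambda=\nu Z=\sum_j\frac{\beta_j\mu_j\nu}{\mu_j+\nu}.
$$
By \eqref{eq-equil}, $\nu=\nu^*$, whichever subsequence was chosen. Thus $x^n_{j,w}(\infty)\Rightarrow x^*_{j,w}$ for all $j$ and $w$. These functions are non-increasing in $w$, and the limit is continuous and vanishes at infinity. So the convergence is uniform in $w$. $\Box$

\section{Generalizations}
\label{sec-general}

\subsection{Non-uniform routing of overflows}

Theorem~\ref{th-main} remains true if a class $c$ overflow is sent to $i\in N_c$ with any fixed probabilities $q_{ci}\le1/d$. Replace $1/|N_c|$ by $q_{ci}$ in the definitions of $r_i$, $\kappa_i$ and $V$. Lemma~\ref{lem-net} uses only that $\sum_iq_{ci}^2\le1/d$, and Proposition~\ref{prop-rev} uses in addition only that $\sum_i\kappa_i=\Lambda$. In Lemma~\ref{lem-slowR}, the error terms are then expressed through $d$ in place of $n$.

\subsection{Service disciplines}

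With infinite buffers, the workloads and idle periods are the same under all work-conserving disciplines, and JIQ depends only on the idle periods. So the bounds on the overflow rate and the convergence of the workloads hold for any such discipline, for example processor sharing.

\subsection{Stability with several classes, and limits of the method}

Take a fixed number of classes with rates proportional to $n$, and assume \eqref{eq-ui} and the first two relations in \eqref{eq-load}. Then Theorem~\ref{th-main} verifies the hypothesis of Lemma~\ref{lem-stable} under JIQ-L for all large $n$. Such systems are therefore empty a positive fraction of the time, from any initial state. For general graphs we do not claim that every individual queue is stable.

The proof of Proposition~\ref{prop-rev} uses Poisson arrivals, service times that depend only on the server, and a rule for choosing idle servers that can be reversed in time. It does not cover class-dependent service times, or JIQ-R with several classes.

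\end{document}
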